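\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\renewcommand{\ln}{\mathord{\sim}}
\newcommand{\rn}{\mathord{-}}
\newcommand{\ld}{\mathord{\backslash}}
\newcommand{\rd}{\mathord{/}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eqth}{\mathrel{\theta}}

\title{Kites, Graphs and Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06D35; Secondary 03G25, 08B26}
\keywords{Pseudo BL-algebra, $\ell$-group, kite, subdirectly irreducible
kite, cover of a variety}

\begin{document}

\begin{abstract}
We give a short proof of the classification of subdirectly irreducible
kites due to Dvure\v{c}enskij and Kowalski. It rests on the fact that the
operations of a kite act locally on a directed graph. We also obtain short
proofs of their other two principal results: finite-dimensional kites
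generate the same variety as all kites, and kites of the integers yield
infinitely many covers of the variety of Boolean algebras.
\end{abstract}

\maketitle

\section{Introduction}

Many algebras of fuzzy logic are assembled from pieces of lattice-ordered
groups ($\ell$-groups). By Mundici~\cite{Mun}, MV-algebras are intervals in
Abelian $\ell$-groups, and by Dvure\v{c}enskij~\cite{Dvu1}, pseudo
MV-algebras are intervals in arbitrary ones. Jipsen and
Montagna~\cite{JiMo} obtained a pseudo BL-algebra by placing
$(\mathbb Z^-)^2$ above $\mathbb Z^+$, and showed that its variety covers
the variety of Boolean algebras. Dvure\v{c}enskij and Kowalski~\cite{DK}
turned this example into a general construction, the \emph{kite}. Their
main structural theorem characterizes and classifies the subdirectly
irreducible kites \cite[Thms 5.5, 5.9]{DK}. They also showed that
finite-dimensional kites generate the same variety as all kites
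\cite[Thm 6.5]{DK}, and found infinitely many covers of the variety of
Boolean algebras \cite[Thm 7.2]{DK}. We reprove all three results,
assuming nothing about kites beyond their definition.

The classification in~\cite{DK} constructs several families of normal
filters, checks their normality by conjugating with elements of the lower
part of the kite, and then treats finite, uncountable and countable index
sets separately. Its later versions, by Dvure\v{c}enskij~\cite{Dvu2} for
basic pseudo hoops and by Botur and Dvure\v{c}enskij~\cite{BD} for a related
construction, follow the same plan. Here no normal filter has to be
constructed. Necessity of the criterion comes from two kinds of
homomorphisms that can be read off the definition. For sufficiency we name
one pair that lies in every nontrivial congruence. The five types then come
from a single orbit argument.

Several ingredients are not new. Moving one-dimensional elements by double
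negations is the idea of~\cite{DK}, and our sufficiency proof is a
shortening of theirs. The two decompositions behind our necessity proof
occur in \cite[Thm 5.11]{DK} and \cite[Sec.~4]{Dvu2}, where they come after
the work on filters; we use them in place of that work. Homomorphisms
between kites of related kinds are studied in~\cite{BD,BK}. Our locality
lemma adapts a familiar argument about formulas of bounded modal depth
(cf.~\cite[Ch.~2]{BRV}).

Section~2 fixes the terminology, Section~3 defines kites and proves the
locality lemma, and Section~4 lists the five types. The main theorem is
proved in Section~5. In Section~6 generation by finite-dimensional kites is
deduced from locality alone, without the classification or any quotient of
a subalgebra of a product. In Section~7 the covers are obtained from one
identity, without J\'onsson's Lemma or ultrapowers.

\section{Basic notions and notation}

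A \emph{pseudo BL-algebra} is an algebra
$\langle A;\wedge,\vee,\cdot,\ld,\rd,0,1\rangle$ which is a lattice with
bottom $0$ and top $1$, is a monoid with unit $1$, and satisfies
\begin{itemize}
\item \emph{residuation}: $y\le x\ld z\iff xy\le z\iff x\le z\rd y$,
\item \emph{divisibility}: $x(x\ld y)=x\wedge y=(y\rd x)x$,
\item \emph{prelinearity}: $(x\ld y)\vee(y\ld x)=1=(y\rd x)\vee(x\rd y)$.
\end{itemize}
By residuation, multiplication distributes over joins, and $x\ld y=1$ if
and only if $x\le y$; see~\cite{GJKO} for background. We put
\[
\ln x=x\ld 0,\qquad \rn x=0\rd x,\qquad
\sigma x=\ln\ln x,\qquad \tau x=\rn\rn x .
\]
Note that $\sigma1=1=\tau1$. The algebra is \emph{good} if it satisfies
$\ln\rn x=\rn\ln x$, and is a \emph{pseudo MV-algebra} if it satisfies
$\ln\rn x=x=\rn\ln x$.

An $\ell$-group $\bG$ has unit $e$ and cones $G^-=\{g:g\le e\}$ and
$G^+=\{g:g\ge e\}$. We use the following textbook facts~\cite{Dar}. The
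lattice of $\bG$ is distributive, multiplication distributes over $\wedge$
and $\vee$, we have $g\vee g^{-1}\ge e$, and $G^-$ generates the group.
Congruences of $\bG$ correspond to \emph{$\ell$-ideals}, that is, to convex
normal subgroups that are sublattices.

An algebra is \emph{subdirectly irreducible} if some pair of distinct
elements lies in every congruence other than equality. For such an algebra,
every family of homomorphisms that separates its points has an injective
member. We write $\mathsf V(\mathbf A)$ for the variety generated by
$\mathbf A$, and $\mathsf{BA}$ for the variety of Boolean algebras.

\section{Kites}

Let $\lambda,\rho\colon J\to I$ be injections. We call
$\Gamma=(I,J,\lambda,\rho)$ a \emph{graph}: its vertices are the members of
$I$, and each $j\in J$ is an edge from $\lambda(j)$ to $\rho(j)$. Loops are
allowed. Injectivity says that at most one edge leaves each vertex and at
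most one enters it.

Let $\bG$ be an $\ell$-group. The \emph{kite}
$K(\Gamma,\bG)=K_{I,J}^{\lambda,\rho}(\bG)$ has universe
$(G^+)^J\uplus(G^-)^I$. We speak of two \emph{levels}: the \emph{upper}
elements $a,b,\ldots\in(G^-)^I$ and the \emph{lower} elements
$f,f',\ldots\in(G^+)^J$. Each level is ordered coordinatewise, and every
lower element is below every upper one. This gives a lattice, whose bounds
$0$ and $1$ are the lower and the upper element with all coordinates $e$.
The remaining operations are
\begin{align*}
(ab)_i&=a_ib_i, & ff'&=0,\\
(af)_j&=a_{\lambda(j)}f_j\vee e, & (fa)_j&=f_ja_{\rho(j)}\vee e,\\
(a\ld b)_i&=a_i^{-1}b_i\wedge e, & (b\rd a)_i&=b_ia_i^{-1}\wedge e,\\
(a\ld f)_j&=a_{\lambda(j)}^{-1}f_j, & (f\rd a)_j&=f_ja_{\rho(j)}^{-1},\\
(f\ld f')_{\rho(j)}&=f_j^{-1}f'_j\wedge e, &
(f'\rd f)_{\lambda(j)}&=f'_jf_j^{-1}\wedge e,\\
f\ld a&=1, & a\rd f&=1,
\end{align*}
where $i\in I$, $j\in J$, and the unlisted coordinates of the upper
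elements $f\ld f'$ and $f'\rd f$ are $e$. This is the definition
of~\cite{DK}, where our $a_i$ is written $a_i^{-1}$.

If $I=\emptyset$ or $G=\{e\}$, we call the kite \emph{degenerate}. It is
then the two-element Boolean algebra, whatever the other data may be. In
particular, it is subdirectly irreducible and a pseudo MV-algebra, so the
criteria below have to be stated for nondegenerate kites.

For completeness we include the verification of the axioms.

\begin{lemma}\label{psBL}
Every kite is a pseudo BL-algebra.
\end{lemma}

\begin{proof}
Clearly $1$ is a unit and $0$ is absorbing. Three upper elements associate
because $\bG$ is a group. If at least two of three factors are lower, both
bracketings give $0$. If exactly one is lower, both give at $j$ the group
product of the three relevant coordinates, joined with $e$. This is because
$g(h\vee e)\vee e=gh\vee e$ and $(h\vee e)g\vee e=hg\vee e$ for $g\le e$.

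Reversing the multiplication of $\bG$ and the edges of $\Gamma$ reverses
the multiplication of the kite and interchanges its divisions. So we need
only consider $\ld$. If $(x,y,z)$ has the form $(a,b,b')$, $(a,f,f')$ or
$(f,a,f')$, then $xy\le z$ and $y\le x\ld z$ both say, respectively, that
\[
a_ib_i\le b'_i,\qquad a_{\lambda(j)}f_j\le f'_j,\qquad
f_ja_{\rho(j)}\le f'_j
\]
for all indices. For $(a,b,f)$ both are false, and in the other four cases
both are true. Divisibility for elements of one level follows from
$g(g^{-1}h\wedge e)=h\wedge g$; also $a(a\ld f)=f=f(f\ld a)$. Prelinearity
for elements of one level follows from
$(h\wedge e)\vee(h^{-1}\wedge e)=e$, and elements of different levels are
comparable.
\end{proof}

\subsection{Locality}
A \emph{site} of $\Gamma$ is a member of $I\uplus J$. We regard an edge and
each of its ends as neighbours; distance and connected components refer to
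this symmetric relation. Let $B_d(p)$ be the set of sites at distance at
most $d$ from $p$. It is finite, since each site has at most two
neighbours. A \emph{subgraph} $\Delta$ is a set of sites containing the
ends of all its edges. For $x\in K(\Gamma,\bG)$, the \emph{restriction}
$x|\Delta\in K(\Delta,\bG)$ keeps the level of $x$ and its coordinates in
$\Delta$.

The definition shows that each of the five binary operations $*$ has the
following property.
\begin{itemize}
\item[(L)] The level of $x*y$ is determined by the levels of $x$ and $y$.
Its coordinate at $p$ is an $\ell$-group term in the coordinates of $x$ and
$y$ in $B_1(p)$. The term is determined by the two levels and by the sites
of $B_1(p)$ with their $\lambda$- and $\rho$-incidences to $p$.
\end{itemize}
Variables and constants have \emph{depth} $0$, and the depth of $t_1*t_2$
is one more than the larger of the depths of $t_1$ and $t_2$.

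\begin{lemma}\label{local}
Let $t$ be a term of depth at most $d$, let $\bar x$ be a tuple from
$K(\Gamma,\bG)$, and let $\Delta$ be a subgraph. Then $t(\bar x)$ and
$t(\bar x|\Delta)$, the latter computed in $K(\Delta,\bG)$, have the same
level, and agree at every coordinate $p$ with $B_d(p)\subseteq\Delta$.
\end{lemma}

\begin{proof}
This is clear for variables and constants. Let $t=t_1*t_2$. The claim about
levels follows by induction from (L). If $B_d(p)\subseteq\Delta$, then
$B_{d-1}(q)\subseteq\Delta$ for all $q\in B_1(p)$. By induction,
$t_k(\bar x)$ and $t_k(\bar x|\Delta)$ agree on $B_1(p)$ for $k=1,2$.
By~(L), both kites apply the same $\ell$-group term to these values.
\end{proof}

\begin{cor}\label{homs}
\begin{enumerate}
\item Restriction to a component $\Delta$ of $\Gamma$ is a surjective
homomorphism $K(\Gamma,\bG)\to K(\Delta,\bG)$.
\item An $\ell$-group homomorphism $\varphi\colon\bG\to\mathbf H$, applied
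coordinatewise on each level, is a homomorphism
$K(\Gamma,\bG)\to K(\Gamma,\mathbf H)$. It is surjective if $\varphi$ is.
\end{enumerate}
\end{cor}

\begin{proof}
Both maps are homomorphisms by (L); for (1), note that
$B_1(p)\subseteq\Delta$ for all $p\in\Delta$. For surjectivity, extend by
$e$ in (1), and in (2) use that a surjective $\varphi$ maps cones onto
cones.
\end{proof}

\subsection{One-dimensional elements}
For $g\in G^-$ and $i\in I$, let $[g]_i$ be the upper element with $g$ at
$i$ and $e$ elsewhere. The definition gives
\[
(\ln a)_j=a_{\lambda(j)}^{-1},\quad (\rn a)_j=a_{\rho(j)}^{-1},\quad
(\ln f)_{\rho(j)}=f_j^{-1}=(\rn f)_{\lambda(j)},
\]
and hence
\begin{equation}\label{shift}
(\sigma a)_{\rho(j)}=a_{\lambda(j)},\qquad
(\tau a)_{\lambda(j)}=a_{\rho(j)},
\end{equation}
all unlisted coordinates being $e$. Thus $\sigma$ shifts upper elements
forward along the edges, and $\tau$ shifts them back. In particular,
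$\sigma[g]_{\lambda(j)}=[g]_{\rho(j)}$ and
$\tau[g]_{\rho(j)}=[g]_{\lambda(j)}$.

\begin{lemma}\label{good}
In a nondegenerate kite, $\rn\ln x=x$ is an identity if and only if
$\lambda$ is onto, and $\ln\rn x=x$ is an identity if and only if $\rho$ is
onto. The kite is good if and only if $\lambda(J)=\rho(J)$.
\end{lemma}

\begin{proof}
By the formulas above, $\rn\ln$ and $\ln\rn$ fix every lower element. On an
upper element, $\rn\ln$ replaces the coordinates outside $\lambda(J)$ by
$e$, and $\ln\rn$ does the same outside $\rho(J)$. This gives the three
``if'' parts. For the converses, test on the elements $[g]_i$ with $g<e$.
\end{proof}

\section{Examples of kites}\label{examples}

For $n\ge1$, let $C_n$ be the directed cycle with $n$ vertices. For a
nonempty interval $D$ of $\mathbb Z$, let $P(D)$ be the path with vertex
set $D$ and an edge from $k$ to $k+1$ whenever both lie in $D$. Put
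$P_n=P(\{0,\dots,n\})$. Up to translation, $D$ is $\mathbb Z$, $\omega$,
$-\omega$ or some $\{0,\dots,n\}$. So cycles and paths give five types of
kites, which we number and present as in \cite[Thm 5.9]{DK}.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{type}&\Gamma&I&J&\lambda(j)&\rho(j)&\text{onto}\\ \hline
(1)&C_n,\ n\ge1&n&n&j&(j+1)\bmod n&\text{both}\\
(2)&P(\mathbb Z)&\mathbb Z&\mathbb Z&j&j+1&\text{both}\\
(3)&P(\omega)&\omega&\omega&j&j+1&\lambda\text{ only}\\
(4)&P(-\omega)&\omega&\omega&j+1&j&\rho\text{ only}\\
(5)&P_n,\ n\ge0&n+1&n&j&j+1&\text{neither}
\end{array}
\]
Here $n=\{0,\dots,n-1\}$, and in type (4) the vertex $-k$ is labelled $k$.
The algebra of Jipsen and Montagna is $K(P_1,\mathbb Z)$.

\section{Subdirectly irreducible kites}

The partial injection $s=\rho\circ\lambda^{-1}$ takes a vertex to its
successor, and $s^{-1}=\lambda\circ\rho^{-1}$ takes it to its predecessor.
So the vertices in the component of $i$ are those $s^k(i)$,
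$k\in\mathbb Z$, that are defined. Thus $\Gamma$ is connected precisely
when for all $i,i'\in I$ there is $k\in\omega$ with
$(\rho\circ\lambda^{-1})^k(i)=i'$ or $(\lambda\circ\rho^{-1})^k(i)=i'$.
This is the form of the condition in \cite[Thm 5.5]{DK}.

\begin{theorem}\label{si}
For a nondegenerate kite $K(\Gamma,\bG)$, the following are equivalent:
\begin{enumerate}
\item $\bG$ is subdirectly irreducible and $\Gamma$ is connected.
\item $K(\Gamma,\bG)$ is subdirectly irreducible.
\end{enumerate}
If they hold, $o\in I$, and $c<e$ lies in the least nontrivial $\ell$-ideal
of $\bG$, then every congruence other than equality identifies $[c]_o$
with $1$.
\end{theorem}

\begin{proof}
Assume (1). It is enough to prove the last assertion. Let $\theta$ be a
congruence other than equality. If $z\eqth1$ and $z\le z'$, then
$z'=z\vee z'\eqth1$. Put
\[
N_i=\{g\in G^-: [g]_i\eqth 1\}.
\]
Applying $\sigma$ and $\tau$ gives $N_{\lambda(j)}=N_{\rho(j)}$ for every
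edge $j$. As $\Gamma$ is connected, all the $N_i$ are one set $N$. Choose
$x\eqth y$ with $x\not\le y$. Then $1\ne x\ld y\eqth1$. Every element other
than $1$ lies below some $[g]_i$ with $g<e$, so $N\ne\{e\}$.

The set $N$ is closed under products. It is closed under conjugation in
$\bG$, because $G^-$ generates the group and, for $g,h\in G^-$,
\[
[h]_o\ld([g]_o[h]_o)=[h^{-1}gh]_o,\qquad
([h]_o[g]_o)\rd[h]_o=[hgh^{-1}]_o .
\]
Hence $M=\{h\in G: g\le h\le g^{-1}\text{ for some }g\in N\}$ is an
$\ell$-ideal containing $N$. Indeed, it is closed under inverses and
conjugation. Any two of its members have a common witness $g$, namely the
product of their witnesses, and $g^2$ is then a witness for their product,
meet and join, and for everything between them. As $M$ is nontrivial,
$c\in M$. So $g\le c$ for some $g\in N$, and $[c]_o\eqth1$.

Now assume (2). The restrictions to components are homomorphisms by
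Corollary~\ref{homs}, and they separate points, so one of them is
injective. That component contains every vertex $i$, since otherwise the
restriction would identify all the $[g]_i$ with $1$. Thus $\Gamma$ is
connected. If $\bG$ were not subdirectly irreducible, its nontrivial
$\ell$-ideals $M$ would intersect in $\{e\}$, and the homomorphisms
$K(\Gamma,\bG)\to K(\Gamma,\bG/M)$ would separate points. But none of them
is injective, as $[g]_i$ and $1$ have the same image for $g\in M\cap G^-$.
\end{proof}

\subsection{Classification}
It remains to list the connected graphs and to tell their kites apart.

\begin{theorem}\label{classif}
A nondegenerate subdirectly irreducible kite of $\bG$ is isomorphic to
exactly one of the kites of $\bG$ listed in Section~\ref{examples}; both
the type and the parameter $n$ are unique. It is a pseudo MV-algebra if and
only if its type is {\rm(1)} or {\rm(2)}. It is good if and only if its
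type is {\rm(1)}, {\rm(2)}, or {\rm(5)} with $n=0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{si}, the graph $\Gamma$ is connected. If it contains a
directed cycle, then that cycle is all of $\Gamma$, because no further edge
can enter or leave one of its vertices. Otherwise fix a vertex $o$, and let
$D$ be the interval of those $k\in\mathbb Z$ for which $s^k(o)$ is defined.
The map $k\mapsto s^k(o)$ is onto $I$ by connectedness, and is one-to-one
as there is no cycle. The edges join each vertex to its successor, so
$\Gamma\cong P(D)$.

By Lemma~\ref{good}, the last column of the table is an isomorphism
invariant of the kite. The upper level $U=\{x:x^2\ne0\}$ is also preserved
by isomorphisms. By~\eqref{shift}, $\sigma$ permutes $U$ with order $n$ in
type~(1), and with infinite order in type~(2). In type~(5), the least $k$
with $\sigma^k(U)=\{1\}$ is $n+1$. This proves uniqueness. The last two
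assertions follow from the table and Lemma~\ref{good}.
\end{proof}

\begin{cor}
Every kite is a subdirect product of subdirectly irreducible kites.
\end{cor}

\begin{proof}
We may assume that the kite is nondegenerate. By Birkhoff's theorem, $\bG$
is a subdirect product of subdirectly irreducible $\ell$-groups $\bG_r$.
The surjections $K(\Gamma,\bG)\to K(\Delta,\bG_r)$ given by
Corollary~\ref{homs}, with $\Delta$ ranging over the components, separate
points. Their images are subdirectly irreducible by Theorem~\ref{si}.
\end{proof}

\section{Finite-dimensional kites}

The \emph{dimension} of a kite is $|I|$. Restriction to a finite subgraph
need not be a homomorphism. For instance, over $P(\omega)$ a lower element
$f\ne0$ supported on the edge from $n$ to $n+1$ has $f|P_n=0$, but
$(\rn f)|P_n\ne1$. To refute an identity, however, we need to preserve only
one coordinate.

\begin{theorem}\label{generation}
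If an identity between terms of depth at most $d$ fails in a kite of $\bG$,
then it fails in a kite of $\bG$ of dimension at most $d+2$. Hence the
finite-dimensional kites generate the same variety as all kites.
\end{theorem}

\begin{proof}
Suppose $t(\bar x)\ne t'(\bar x)$ in $K(\Gamma,\bG)$. If the two sides have
different levels, let $\Delta=\emptyset$. Otherwise they differ at a
coordinate $p$; let $\Delta$ consist of $B_d(p)$ and the ends of its edges.
In either case $t(\bar x|\Delta)\ne t'(\bar x|\Delta)$ by
Lemma~\ref{local}. In the second case $\Delta\subseteq B_{d+1}(p)$. This
ball is covered by a walk of at most $2d+3$ sites, alternately vertices and
edges, so it has at most $d+2$ vertices.
\end{proof}

\section{Applications}

We write the $\ell$-group $\mathbb Z$ multiplicatively, with generator
$c<e$, and put $\bZ_n=K(P_n,\mathbb Z)$ for $n\ge0$. For $n\ge1$ this is
the algebra $\mathbb Z_n^\dag$ of~\cite{DK}. As in that paper, we isolate
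coordinates by iterated negations. We do so with terms that do not depend
on the element, and can then use the standard device of realizing an
algebra as a retract of a free one.

\begin{lemma}\label{embed}
The kite $\bZ_n$ embeds into every non-Boolean member of
$\mathsf V(\bZ_n)$.
\end{lemma}

\begin{proof}
The element $u=[c]_n$ generates $\bZ_n$. Indeed, $\tau^{n-i}u=[c]_i$,
products of these elements give the upper level, and $\ln$ maps the upper
level onto the lower one. Consider the terms
\[
t_i(x)=\sigma^n\tau^i(x\vee\ln x)\qquad(0\le i\le n).
\]
For any $x\in\bZ_n$ the element $a=x\vee\ln x$ is upper, and
$t_i(x)=[a_i]_n$ by~\eqref{shift}. So every value of $t_i$ in $\bZ_n$ is a
power $u^k$ with $k\ge0$, and $\bZ_n$ satisfies
\begin{equation}\label{decomp}
x\vee\ln x=\bigwedge_{i=0}^n\tau^{n-i}t_i(x).
\end{equation}

Let $\mathbf A\in\mathsf V(\bZ_n)$ be non-Boolean. Then $x\vee\ln x=1$ is
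not an identity of $\mathbf A$. Otherwise $x=x(x\vee\ln x)=x^2$, so
$x\wedge y=(x\wedge y)^2\le xy\le x\wedge y$, and $\mathbf A$ would be a
Heyting algebra with excluded middle. Since \eqref{decomp} holds in
$\mathbf A$, some $t_i$ takes a value $v\ne1$ in $\mathbf A$.

Suppose $p,q$ are unary terms with $p(u)=q(u)$ in $\bZ_n$. For each
$k\ge0$, the endomorphism $g\mapsto g^k$ of $\mathbb Z$ induces, by
Corollary~\ref{homs}, an endomorphism of $\bZ_n$ sending $u$ to $u^k$. So
$p(u^k)=q(u^k)$ for all $k\ge0$. Therefore $p(t_i(x))=q(t_i(x))$ is an
identity of $\bZ_n$, hence of $\mathbf A$, and $p(v)=q(v)$. It follows that
$p(u)\mapsto p(v)$ is a well-defined homomorphism $\bZ_n\to\mathbf A$. It
does not identify $u$ with $1$. The only nontrivial $\ell$-ideal of
$\mathbb Z$ is $\mathbb Z$, so the homomorphism is injective by the last
assertion of Theorem~\ref{si}.
\end{proof}

\begin{theorem}\label{covers}
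The varieties $\mathsf V(\bZ_n)$, $n\ge0$, are pairwise distinct covers of
$\mathsf{BA}$.
\end{theorem}

\begin{proof}
The algebra $\bZ_n$ has the Boolean subalgebra $\{0,1\}$, and is not itself
Boolean, as $u^2\ne u$. So $\mathsf{BA}\subsetneq\mathsf V(\bZ_n)$. By
Lemma~\ref{embed}, any subvariety of $\mathsf V(\bZ_n)$ not contained in
$\mathsf{BA}$ contains $\bZ_n$. Finally, by~\eqref{shift}, the identity
$\sigma^{n+1}(x\vee\ln x)=1$ holds in $\bZ_m$ if and only if $m\le n$.
\end{proof}

\begin{cor}
For $n\ge1$, the good members of $\mathsf V(\bZ_n)$ are exactly the Boolean
algebras.
\end{cor}

\begin{proof}
Boolean algebras are good. Every other member contains a copy of $\bZ_n$,
which is not good by Lemma~\ref{good}.
\end{proof}

\end{document}
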